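\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Ballistic spin transport in spin-$1$ integrable chains\\ down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spin transport in the gapless spin-$1$ Zamolodchikov-Fateev chain at zero magnetic field. The known Mazur bound for this model requires high temperature and a commensurate anisotropy. For every anisotropy $0<|\Delta|<1$ we obtain conserved charges by conjugating the magnetization with a unitary version of Baxter's operator. We prove that their overlap with the spin current, divided by the temperature $T$, can only grow as the chain is cooled. It follows that the product of the Drude weight and the magnetic susceptibility stays bounded away from zero as $T\to0$. In particular, transport is ballistic at every temperature, and the susceptibility does not vanish as $T\to0$. For $1/2<|\Delta|<1$ the Drude weight is of exact order $\min(1,1/T)$ at all temperatures. For the other anisotropies we obtain a uniform low-temperature bound outside a set of temperatures of arbitrarily small logarithmic density. The proof also applies to the spin-$1/2$ XXZ chain, and uses neither the string hypothesis nor hydrodynamics.
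\end{abstract}

\section{Introduction}

Conservation laws can prevent a current from relaxing, and integrable chains are the standard setting in which this happens. The persistent part of the current is measured by the Drude weight $D$, which the Mazur inequality bounds from below in terms of conserved charges \cite{mazur,znp}. For spin transport at zero field, only charges that are not even under spin inversion can contribute.

In the spin-$1/2$ XXZ chain such charges were found by Prosen \cite{prosen11} and developed in Refs.~\cite{pi13,periodic}. They give a positive high-temperature Drude weight at commensurate anisotropies, and the infinite-temperature bound extends by continuity to the whole easy-plane regime \cite{takasan}. Piroli and Vernier \cite{pv} carried the construction over to the spin-$1$ Zamolodchikov-Fateev (ZF) chain \cite{zf}. Their bound holds to leading order in $1/T$ at roots of unity, and rests on a spectral property which they checked numerically. Later, the Drude weight of higher-spin chains was computed with the thermodynamic Bethe ansatz and generalized hydrodynamics \cite{popcorn,ae}, extending the spin-$1/2$ result of Ref.~\cite{zotos}. These calculations cover finite temperatures, but assume a quasi-particle description that they do not prove.

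Rigorous information at low temperature is much scarcer. Luttinger liquid theory predicts that $D$ and the susceptibility $\chi$ both have positive limits as $T\to0$. For spin-$1/2$ chains, the corresponding statements have been proved at exactly $T=0$ and weak coupling \cite{mastropietro}. This does not control the Drude weight at small $T>0$, where the long-time limit is taken first. We are not aware of a lower bound for an interacting chain of this type at zero field that remains positive as $T\to0$.

In this work we prove such a bound. We use charges of the form $Q=W^\dagger SW$, where $S$ is the magnetization and $W$ is a unitary that preserves the Hamiltonian up to boundary fields. The variance of $Q$ is then given by the susceptibility, at any temperature. The main step is to show that the overlap of $Q$ with the current, divided by $T$, is monotone in $T$. A high-temperature calculation thus yields a bound at all lower temperatures.

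The operator $W$ has several precursors. For spin $1/2$ its kernel is the one introduced by Baxter for the six-vertex model \cite{baxter}; see Refs.~\cite{bs,mangazeev} for related operators and higher spins. At roots of unity, transfer matrices that do not commute with $S$ were recently used to construct dualities of the XXZ chain \cite{vmy}. We were also guided by the axial charge of the free chain \cite{cps} and by the scattering picture of a point contact \cite{fls}.

Section~\ref{s:model} introduces the model and states the result. The charges are constructed in section~\ref{s:charges}, and the bounds are derived in section~\ref{s:mazur}. We conclude in section~\ref{s:concl}. Two appendices contain the model-specific calculations.

\section{The spin-$1$ Zamolodchikov-Fateev model}\label{s:model}

\subsection{The Hamiltonian and the $R$-matrix}

Each site has a basis $|m\rangle$, $m=1,0,-1$, and we write $s=s^z$. Let
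\[
A_1=|1\rangle\langle0|,\qquad A_2=|0\rangle\langle-1|,\qquad A_3=|1\rangle\langle-1| .
\]
With $\Delta=\cos\gamma$ and $\alpha=2\Delta^2-\frac12$, the Hamiltonian is $H=\sum_xh_x$, where $h_x$ acts on the sites $x,x+1$ as
\begin{align}
h={}&1+\cos2\gamma\,(s^2\otimes1+1\otimes s^2)+\alpha\,(s\otimes s-s^2\otimes s^2)\nonumber\\
&+\big[A_1\otimes A_1^\dagger+A_2\otimes A_2^\dagger+2\Delta(A_1\otimes A_2^\dagger+A_2\otimes A_1^\dagger)-A_3\otimes A_3^\dagger+{\rm h.c.}\big].\label{h}
\end{align}
Up to an additive constant, this is the Hamiltonian of Ref.~\cite{pv}. The matrix $h$ is real and conserves the magnetization. It is invariant under spin inversion and under exchange of the two sites. Conjugating every site by ${\rm diag}(i,1,i)$ reverses the sign of $\Delta$ and fixes each $s_x$, so from now on $0<\gamma<\pi/2$.

Set $q=e^{i\gamma}$ and $[\lambda]=\sin\gamma\lambda/\sin\gamma$. The six-vertex matrix $\check R(\lambda)$ acts as $[\lambda+1]$ on $\uparrow\uparrow$ and $\downarrow\downarrow$, and as $\left(\begin{smallmatrix}1&[\lambda]\\ {}[\lambda]&1\end{smallmatrix}\right)$ on $\uparrow\downarrow,\downarrow\uparrow$. We identify a spin $1$ with the symmetric subspace of two spins $1/2$ through
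\begin{equation}
|1\rangle=\;\uparrow\uparrow,\qquad|0\rangle=(\uparrow\downarrow+\downarrow\uparrow)/\sqrt{[2]},\qquad|-1\rangle=\;\downarrow\downarrow .\label{basis}
\end{equation}
The fusion procedure \cite{krs}, reviewed in Ref.~\cite{pv}, gives on two such subspaces
\begin{equation}
\check{\mathcal R}(\lambda)=\frac{\check R_{23}(\lambda-1)\check R_{12}(\lambda)\check R_{34}(\lambda)\check R_{23}(\lambda+1)}{[\lambda][\lambda+1]}=[2]+\frac{\gamma\lambda}{\sin\gamma}\,h+O(\lambda^2).\label{fusion}
\end{equation}

\subsection{Thermal states and the main result}

We write $\beta=1/T$ and $\av{A;B}=\av{AB}-\av A\av B$. Two general facts are needed about the Gibbs states of a finite open chain with bounded nearest-neighbor interactions and bounded fields.

First, for $A$ and $B$ supported on intervals at distance $R$,
\begin{equation}
|\av{A;B}|\le C\|A\|\|B\|\,e^{-\sqrt{R/\xi}}.\label{cluster}
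\end{equation}
Here $C$ and $\xi$ do not depend on the length of the chain or on the supports, and are bounded for bounded $\beta$ \cite[Theorem 1]{kk}.

Second, the infinite chain has a unique thermal state $\omega$ \cite{araki}. Finite-chain averages therefore converge to $\omega$ far from the ends, whatever the boundary fields. The state $\omega$ is invariant under translations and spin inversion, so $\omega(s_x)=0$. By (\ref{cluster}), $\partial_\beta\omega(A)=-\sum_y\omega(h_y;A)$ for local $A$.

The spin current density is $j_x=i[h_x,s_{x+1}]$. The Drude weight, normalized as in Ref.~\cite{pv}, and the susceptibility are
\begin{equation}
D=\frac\beta2\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt\sum_x\omega\big(j_x(t)j_0\big),\qquad\chi=\beta\sum_x\omega(s_xs_0).\label{defD}
\end{equation}
The thermodynamic limit is thus taken before the long-time limit. Our result is the following.

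\begin{theorem}
For every $0<|\Delta|<1$ there are constants $c,C>0$, depending only on $\Delta$, with the following properties.
\begin{itemize}
\item[(a)] For all $T>0$,
\begin{equation}
D(T)\,\chi(T)\ge c\,\min(1,T^{-2}).\label{main}
\end{equation}
In particular $D(T)>0$.
\item[(b)] For $T\le1$ one has $\chi(T)\ge c$, and for $T\le1/2$
\begin{equation}
\int_T^1\chi(T')\,\frac{dT'}{T'}\le C\ln\frac1T .\label{logav}
\end{equation}
Hence, for any $\varepsilon>0$, $D\ge\varepsilon$ on $[T,1]$ except on a set whose measure with respect to $dT'/T'$ is at most $(C\varepsilon/c)\ln(1/T)$.
\item[(c)] If $|\Delta|>1/2$, then for all $T>0$
\begin{equation}
c\,\min(1,T^{-1})\le D(T)\le C\min(1,T^{-1}).\label{sharp}
\end{equation}
\end{itemize}
\end{theorem}

\section{Conserved charges}\label{s:charges}

\subsection{A unitary Baxter operator}

Consider an open chain of $N$ sites with $S=\sum_xs_x$. We write $A^{(k)}$ for the part of an operator $A$ that raises the magnetization by $k$, and call $A$ \emph{neutral} if $A=A^{(0)}$. For a real rapidity $u$, set $b=e^u$, $r=\sqrt{2\Delta}\,e^{i\gamma/2}$ and
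\begin{equation}
w(u)=\frac1{1+qb^2}\begin{pmatrix}1&rb&qb^2\\-rb&q-b^2&rb\\qb^2&-rb&1\end{pmatrix}.\label{w}
\end{equation}
We define $W$ by
\begin{equation}
\langle m'_1\ldots m'_N|W|m_1\ldots m_N\rangle=\prod_xw_{m'_xm_x}(u_x)\prod_{y<x}q^{-2m'_ym_x}.\label{W}
\end{equation}
Equivalently, $W=G_N\cdots G_1$ with gates $G_x=w_x\,q^{-2s_x(s_1+\dots+s_{x-1})}$. We write $\partial_x=\partial/\partial u_x$, and set all $u_x=u$ after differentiating. The following properties are proved in appendix~\ref{a:local}.
\begin{itemize}
\item[(i)] The matrix $w$ is unitary, and $w_{mm'}=(-1)^{m-m'}w_{m'm}$.
\item[(ii)] With $\kappa=\sin2\gamma$, a Sutherland relation \cite{sutherland} holds: $[h_x,W]=i\kappa(\partial_{x+1}-\partial_x)W$.
\item[(iii)] For integers $k\ne0$, $(w^\dagger q^{2ks}w)^{(\delta)}=0$ if $k$ and $k+\delta$ have strictly opposite signs.
\item[(iv)] For $\delta\neq0$, $(w^\dagger w')^{(\delta)}=\sgn(\delta)\,(w^\dagger sw)^{(\delta)}$, where $w'=dw/du$.
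\end{itemize}

By (i), $W$ is unitary. The operators $Y_x=-iW^\dagger\partial_xW$ are Hermitian, with $\|Y_x\|=\|w'\|$, and (ii) reads
\begin{equation}
W^\dagger h_xW=h_x-\kappa(Y_{x+1}-Y_x).\label{Wh}
\end{equation}
Now $Y_1=-i(w^\dagger w')_1$ and $WY_NW^\dagger=-i(w'w^\dagger)_N$ act on single sites. Summing (\ref{Wh}) gives
\begin{equation}
K=W^\dagger\widetilde KW,\qquad K=H+\kappa Y_1,\qquad\widetilde K=H+\kappa WY_NW^\dagger .\label{KK}
\end{equation}
So $W$ moves a boundary field from one end of the chain to the other. From now on $\av{\cdot}$ and $\av\cdot_\sim$ are the Gibbs averages of $K$ and $\widetilde K$. They satisfy $\av A=\av{WAW^\dagger}_\sim$.

Let $\Theta$ be the antiunitary product of complex conjugation, the reflection of the chain and $e^{i\pi S}$. By (i) and (\ref{W}),
\begin{equation}
\Theta W(u_1,\ldots,u_N)\Theta^{-1}=W(u_N,\ldots,u_1)^\dagger .\label{mirror}
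\end{equation}
Since $\Theta$ fixes $H$ and $S$, it exchanges $K$ and $\widetilde K$.

Our charges are
\begin{equation}
Q=W^\dagger SW=\sum_zQ_z,\qquad Q_z=W^\dagger s_zW .
\end{equation}
Equations (\ref{KK}) and (\ref{cluster}) give
\begin{equation}
\|[K,Q]\|\le2\kappa\|w'\|,\qquad\av{Q;Q}=\av{S;S}_\sim=N\chi/\beta+o(N).\label{var}
\end{equation}
Thus $Q$ is conserved up to a bounded term, as are the charges of Refs.~\cite{prosen11,ip}, and its variance is known at every temperature. Moreover $\partial_xQ=i[Q,Y_x]$, and $Q$ commutes with $W^\dagger h_xW$. Hence
\begin{equation}
i[Q,h_x]=\kappa(\partial_{x+1}-\partial_x)Q .\label{boost}
\end{equation}

\subsection{The densities}\label{s:dens}

For $0\le\ell<N$ let $S_\ell=\sum_{x>\ell}s_x$. These operators commute, so any operator is a sum of components $A$ with $[S_\ell,A]=k_\ell A$ for all $\ell$. We say that an operator is \emph{charged along} a set $I$ of bonds $\ell\ge1$ if, in each of its components, the integers $k_\ell$ with $\ell\in I$ are all positive or all negative.

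Let $O$ be neutral and supported in $[x_1,x_2]$. For $\ell<x_1$, let $O^{[\ell]}$ be the operator $W^\dagger OW$ computed in the chain made of the sites $\ell+1,\ldots,N$. The gates to the right of $x_2$ commute with $O$, so $O^{[\ell]}$ is supported in $[\ell+1,x_2]$. Adding one site on the left, we find from (\ref{W})
\begin{equation}
O^{[\ell-1]}=\sum_k\,(w^\dagger q^{2ks}w)_\ell\otimes(O^{[\ell]})^{(k)} .\label{rec}
\end{equation}
Follow the sequence $k_{x_1-1},k_{x_1-2},\ldots,k_0$ in a component of $W^\dagger OW=O^{[0]}$. By (iii) it never changes sign. Once it vanishes it stays zero, and all further factors in (\ref{rec}) are the identity. This has three consequences.

First, $(W^\dagger OW)^{(k)}$ with $k\ne0$ is charged along all the bonds $1,\ldots,x_1-1$.

Second, take $O=s_z$ and sort the components by the place where the sequence first vanishes. This gives
\begin{equation}
Q_z=\sum_{n=1}^zd_{z,n}+R_z,\qquad d_{z,n}=\big(s_z^{[z-n]}\big)^{(0)}-\big(s_z^{[z-n+1]}\big)^{(0)},\label{exp}
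\end{equation}
where the last term is omitted for $n=1$, and $R_z=Q_z-Q_z^{(0)}$. The density $d_{z,n}$ is neutral, supported on the $n$ sites ending at $z$, and charged along the $n-1$ bonds between them. It is independent of $N$ and covariant under translations. The remainder $R_z$ is charged along $1,\ldots,z-1$. Both have norm at most $2$. Since (\ref{rec}) holds for site-dependent rapidities, their derivatives $\partial_y$ are charged along the same bonds, and these derivatives are uniformly bounded.

Third, $iY_z$ obeys the same recursion as $Q_z$, starting from $w^\dagger w'$ instead of $w^\dagger sw$. A final charge $k\neq0$ can only come from an initial charge of the same sign. Hence (iv) gives $iY_z^{(k)}=\sgn(k)\,Q_z^{(k)}$ for $k\ne0$, that is,
\begin{equation}
i[S,Y_z]=\Lambda Q_z,\qquad\text{where}\quad\Lambda A=\sum_k|k|\,A^{(k)} .\label{toda}
\end{equation}

\subsection{Thermal averages}\label{s:conv}

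The norms of the $d_{z,n}$ need not decay, but their thermal averages do. We show this with the complex rotation method of Refs.~\cite{ms}. Let $I$ contain $n\ge1$ bonds, set $P_I=\sum_{\ell\in I}S_\ell$, and write $A=\sum_pA_p$ with $[P_I,A_p]=pA_p$. We claim that
\begin{equation}
|\av{A_p}|\le\|A\|\,e^{-\mu|p|/2}\quad\text{for }|p|\ge n,\qquad\mu=\frac1{1+2C_0\beta},\label{kt}
\end{equation}
where $C_0$ depends only on $h$.

Indeed, conjugation by $e^{\pm\mu P_I}$ changes only the terms $h_\ell$ of $K$ with $\ell\in I$. For $\mu\le1$ it changes the Hermitian part of each of them by at most $C_0\mu^2$ in norm. The trace norm obeys $\|e^B\|_1\le\tr e^{(B+B^\dagger)/2}$ \cite[Theorem IX.3.1]{bhatia}. With $\rho=e^{-\beta K}/\tr e^{-\beta K}$ we therefore have
\[
e^{\pm\mu p}|\av{A_p}|=\big|\tr\big(e^{\mp\mu P_I}\rho\,e^{\pm\mu P_I}A_p\big)\big|\le\|A\|\,e^{C_0\beta\mu^2n}.
\]
Since $C_0\beta\mu\le1/2$, this proves (\ref{kt}). Letting $N\to\infty$ gives the same bound for $\omega$.

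If $A$ is charged along $I$, only $|p|\ge n$ occur, so $\av A$ and $\av{[P_I,A]}$ are exponentially small in $n$. Multiplying $A$ by a neutral local operator only removes from $I$ the bonds inside the support of that operator.

In the infinite chain, we define averages containing $Q$ by substituting $Q=\sum_{z,n}d_{z,n}$. The averages needed below contain one factor $d_{z,n}$, or a derivative of it, and at most two neutral local operators. Each of them is $O(ne^{-\mu n/2})$. If it is truncated with respect to an operator at distance $R$ from the rest, it is also $O(ne^{-\sqrt{R/\xi}})$. The geometric mean of these two bounds is summable against any polynomial in $n$ and $R$. All the series below therefore converge absolutely, locally uniformly in $u$ and $\beta\ge0$. They can be rearranged and differentiated term by term.

The same bounds hold for $\av\cdot$, uniformly in $N$. Consider averages involving $[Q,O]$ or $\partial_yQ$, with $O$, $y$ and the other operators at fixed positions near the middle of the chain. Only sites $z\ge N/2-O(1)$ contribute, so the remainders $R_z$ are exponentially small in $N$. By dominated convergence, these averages tend to the corresponding series.

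We will use the three series
\begin{gather}
f(u,\beta)=\sum_{z,n}\omega(d_{z,n}s_0),\qquad M(y)=\sum_{z,n}\omega\big((\partial_yd_{z,n})s_0\big),\nonumber\\
g(u,\beta)=\sum_{x,n}x\,\omega\big(i[s_x,d_{0,n}]\big).\label{fg}
\end{gather}
The functions $f$ and $g$ are real, and $\sum_yM(y)=\partial_uf$.

\section{Mazur bound for the spin Drude weight}\label{s:mazur}

\subsection{The bound at arbitrary temperature}

We first prove that, for all $u$ and $\beta>0$,
\begin{equation}
g(u,\beta)^2\le2D\chi,\qquad D\le2\|h\| .\label{mazur}
\end{equation}
We use the Duhamel scalar product $(A,B)=\int_0^1d\theta\,\tr(\rho^{1-\theta}A^\dagger\rho^\theta B)$, which is invariant under the time evolution generated by $K$. In the eigenbasis of $K$, the inequalities $1\le\frac x2\coth\frac x2\le1+\frac{x^2}{12}$ give for Hermitian $A$
\begin{equation}
(A,A)\le\av{A^2}\le(A,A)+\tfrac{\beta^2}{12}\big([K,A],[K,A]\big).\label{duh}
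\end{equation}

Let $P=\sum_{\ell\ge1}S_\ell$. It commutes with the field at site $1$, so the total current is $J=\sum_xj_x=i[K,P]$. Hence $\av J=0$ and $\beta(J,A)=\av{i[A,P]}$ for every $A$. We apply this identity to $A=J$ and to $A=Q$, using (\ref{exp}) and (\ref{kt}) in the second case:
\begin{equation}
\beta(J,J)\le4\|h\|N,\qquad\beta(J,Q)=-Ng+o(N).\label{over}
\end{equation}

Let $\bar J=\tau^{-1}\int_0^\tau J(t)\,dt$. By (\ref{var}) and (\ref{over}), $(\bar J,Q)-(J,Q)=O(\tau\sqrt N)$. The Cauchy-Schwarz inequality, applied to $\bar J$ and $Q-\av Q$, then yields at fixed $\tau$
\begin{equation}
g^2\le\beta\chi\lim_{N\to\infty}\frac{\av{\bar J^2}}N=\frac{\beta\chi}{\tau^2}\int_0^\tau\!\!\int_0^\tau dt\,dt'\sum_x\omega\big(j_x(t-t')j_0\big).
\end{equation}
The limit exists by (\ref{cluster}) and the Lieb-Robinson bound \cite{lr}. The current correlation is a positive definite function of time. As $\tau\to\infty$, its double average and its single average in (\ref{defD}) both tend to its spectral weight at zero frequency. This proves the first inequality in (\ref{mazur}).

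For the second one, note that $i[K,\bar J]=(J(\tau)-J)/\tau$. Then (\ref{duh}) gives $\av{\bar J^2}\le(1+\beta^2/3\tau^2)(J,J)$, and we conclude with (\ref{over}).

\subsection{Monotonicity of the overlap}

We now establish the central property of the charges:
\begin{equation}
\partial_\beta g=-\kappa\,\partial_uf\ge0 .\label{flow}
\end{equation}

\paragraph{Invariance of the state.} Let $O$ be a neutral local operator near the middle of the chain, and let $O'=\Theta O\Theta^{-1}$. By (\ref{KK}) and (\ref{mirror}),
\[
\av{[Q,O]}=\av{[S,WOW^\dagger]}_\sim=\sum_kk\,\av{(W^\dagger O'W)^{(k)}}^*.
\]
Here $|k|\le2N$, and each term with $k\ne0$ is charged along $N/2-O(1)$ bonds. The sum tends to zero, so
\begin{equation}
\omega([Q,O])=0 .\label{inv}
\end{equation}

\paragraph{The equality in (\ref{flow}).} Differentiating (\ref{fg}) gives
\[
\partial_\beta g=-\sum_{x,y,n}x\,\omega\big(h_y;i[s_x,d_{0,n}]\big).
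\]
Since $d_{0,n}$ is neutral, $\sum_x[s_x,d_{0,n}]=0$, and we may replace the factor $x$ by $x-y$. Translating each term by $-x$, we obtain
\[
\partial_\beta g=-\sum_yy\,\omega\big(h_y;i[Q,s_0]\big).
\]
Now apply (\ref{inv}) to $O=(h_y-\omega(h_y))s_0$, and use (\ref{boost}):
\[
-\omega\big(h_y;i[Q,s_0]\big)=\omega\big(i[Q,h_y]s_0\big)=\kappa\,[M(y+1)-M(y)] .
\]
A summation by parts gives $\partial_\beta g=-\kappa\sum_yM(y)=-\kappa\,\partial_uf$.

\paragraph{The inequality in (\ref{flow}).} For any Hermitian $A$ we have the operator inequality
\begin{equation}
A\,(\Lambda A)+(\Lambda A)\,A-\Lambda(A^2)=\sum_{k,k'}\big(|k|+|k'|-|k-k'|\big)A^{(k)\dagger}A^{(k')}\ge0 .\label{cc}
\end{equation}
Indeed, the sum equals $2\sum_{n\ge1}(B_n^\dagger B_n+B_nB_n^\dagger)$ with $B_n=\sum_{k\ge n}A^{(k)}$. This is an operator form of the C\'ordoba-C\'ordoba inequality \cite{cordoba}.

Let $E$ be an interval of $L$ sites near the middle of the chain, and let $E'$ be its mirror image. Write $s_E$, $Q_E$, $Y_E$ and $\partial_E$ for the sums over $x\in E$. We take $A=Q_E$ in (\ref{cc}), and then use (\ref{toda}), (\ref{KK}) and (\ref{mirror}) in turn:
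\begin{align*}
\av{\Lambda(Q_E^2)}&\le2\,{\rm Re}\,\av{Q_E\;i[S,Y_E]}\\
&=-2\,{\rm Re}\,\av{s_E\,\partial_E(WSW^\dagger)}_\sim\\
&=-2\,{\rm Re}\,\av{s_{E'}\,\partial_{E'}Q}.
\end{align*}
The operator $Q_E^2=W^\dagger s_E^2W$ is the conjugate of a neutral local operator. The left-hand side therefore vanishes as $N\to\infty$, exactly as in the proof of (\ref{inv}). We are left with
\[
{\rm Re}\sum_{x,y=1}^LM(y-x)\le0 .
\]
Dividing by $L$ and letting $L\to\infty$ gives $\partial_uf\le0$. This completes the proof of (\ref{flow}).

\subsection{From high to low temperature}

At $\beta=0$ the state $\omega$ is the normalized trace. Then $g=0$, and only $n=1$ contributes to $f$:
\[
f(u,0)=\tfrac13\tr(w^\dagger sw\,s)=-\frac23\,\frac{\sinh2u}{\cosh2u+\Delta}.
\]
By (\ref{flow}), $\partial_\beta g(0,0)=\frac83\Delta\tan\frac\gamma2>0$. The derivative $\partial_\beta g$ is continuous, and it is never negative. Consequently there is $c_0>0$ such that
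\begin{equation}
g(0,\beta)\ge c_0\min(1,\beta)\qquad\text{for all }\beta>0 .\label{glow}
\end{equation}
Together with (\ref{mazur}), this proves part (a) of the theorem. It also gives $\chi\ge c_0^2/(4\|h\|)$ for $T\le1$, the first claim of (b).

For $\Delta>1/2$, we show in appendix~\ref{a:chi} that at all temperatures
\begin{equation}
\chi\le\frac1{2(4\Delta^2-1)} .\label{chibound}
\end{equation}
For $T\le1$, the two bounds in (\ref{sharp}) now follow from (\ref{main}), (\ref{chibound}) and (\ref{mazur}). For $T\ge1$ they follow from (\ref{main}), because (\ref{cluster}) gives $\chi=O(\beta)$ and $D\le\frac\beta2\sum_x\omega(j_xj_0)=O(\beta)$. This proves (c).

It remains to prove (\ref{logav}), for which we use the whole family of charges. From (\ref{w}), $w^\dagger sw=\pm s+O(e^{-|u|})$ as $u\to\mp\infty$. The densities with $n\ge2$ are generated by the off-diagonal part of $w^\dagger sw$ alone, so their norms are $O(e^{-|u|})$, uniformly in $n$. Hence $f\to\pm\chi/\beta$ as $u\to\mp\infty$. Also, by (\ref{kt}),
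\begin{equation}
|g(u,\beta)|\le C_1e^{-|u|}\sum_{p\ge1}p^2e^{-\mu p/2}\le C_2(1+\beta)^3e^{-|u|}.\label{tail}
\end{equation}
Integrating (\ref{flow}) over $u$ and $\beta$ gives the sum rule
\begin{equation}
\int_{-\infty}^\infty g(u,\beta)\,du=2\kappa X(\beta),\qquad X(\beta)=\int_0^\beta\chi\,\frac{d\beta'}{\beta'} .\label{sum}
\end{equation}

We split the integral in (\ref{sum}) at $|u|=4\ln\beta$. By (\ref{tail}) the outer part is $O(1/\beta)$. For large $\beta$ it is smaller than $\kappa X(\beta)$, since $X$ is positive and non-decreasing. In the inner part we use $g^2\le4\|h\|\chi=4\|h\|\beta X'$, from (\ref{mazur}). For all large $\beta$ this gives
\[
\kappa X\le16\ln\beta\,\sqrt{\|h\|\beta X'},\qquad\text{that is,}\qquad\frac{X'}{X^2}\ge\frac{\kappa^2}{256\|h\|\,\beta\ln^2\beta}.
\]
Integrating from $\beta$ to infinity, we find $X(\beta)\le256\|h\|\kappa^{-2}\ln\beta$. This proves (\ref{logav}). Finally, $D<\varepsilon$ at some $T'\le1$ forces $\chi>c/\varepsilon$ by (\ref{main}). The last claim of (b) is then Markov's inequality, and the theorem is proved.

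At high temperature $\chi=\frac23\beta+o(\beta)$, and (\ref{mazur}) becomes explicit:
\begin{equation}
\liminf_{T\to\infty}\,TD\ge\frac{16}3\,\frac{\Delta^2\sin^2(\gamma/2)}{\cos^2(\gamma/2)} .
\end{equation}
For $\gamma=\pi l/m$, the bound of Ref.~\cite{pv} has the same form, with a denominator that is larger by $(1-\frac2m)\Delta+(\frac43-\frac4m)\sin^2\frac\gamma2>0$. So the present bound is stronger in this limit as well, although we do not claim that it is optimal.

The argument also covers the spin-$1/2$ XXZ chain. There one takes
\[
h=2(s^x\otimes s^x+s^y\otimes s^y+\Delta\,s\otimes s),\qquad w=\frac1{\sqrt{1+b^2}}\begin{pmatrix}1&b\\-b&1\end{pmatrix},\qquad\kappa=\sin\gamma,
\]
with $0<\gamma<\pi$. Properties (i), (iii) and (iv) are immediate, (ii) follows from (\ref{rvv}) below, and $f(u,0)=-\frac14\tanh u$. Parts (a) and (b) of the theorem thus hold for all $-1<\Delta<1$. The argument of appendix~\ref{a:chi} applies with $\alpha=2\Delta$, so (\ref{sharp}) holds for all $0<\Delta<1$.

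\section{Conclusions}\label{s:concl}

We have shown that spin transport in the ZF chain is ballistic at every temperature and every anisotropy $0<|\Delta|<1$, with a lower bound on $D\chi$ that survives the limit $T\to0$. For $|\Delta|>1/2$ this determines the order of the Drude weight over the whole temperature range.

The proof rests on two properties of the charges. Their variance is fixed by unitarity, and their overlap with the current obeys the monotone flow (\ref{flow}). Neither property involves the arithmetic of $\gamma/\pi$, and no quasi-locality in the Hilbert-Schmidt norm is needed.

Two questions remain open. For $0<|\Delta|\le1/2$ we have bounded the susceptibility from above only on logarithmic average. A pointwise bound would extend (\ref{sharp}) to this range. Moreover, we have not shown that $D$ has a limit as $T\to0$, nor that it approaches the ground-state stiffness. Since $g$ is monotone, the computation of its zero-temperature limit is a natural next step.

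\appendix

\section{Proof of properties (i)--(iv)}\label{a:local}

Let $v=(1+qb^2)w$ be the matrix in (\ref{w}), with columns $v_1,v_0,v_{-1}$. We use $|r|^2=2\Delta=q+q^{-1}$ and $r=q\bar r$.

(i) Each column has squared norm $1+2\Delta b^2+b^4=|1+qb^2|^2$. Furthermore,
\begin{gather*}
v_1^\dagger v_0=b(r-q\bar r)+b^3(\bar r-q^{-1}r)=0,\qquad v_0^\dagger v_{-1}=b(q^{-1}r-\bar r)+b^3(q\bar r-r)=0,\\
v_1^\dagger v_{-1}=b^2(q-|r|^2+q^{-1})=0 .
\end{gather*}
The symmetry can be read off from (\ref{w}).

(ii) Consider the kernel (\ref{W}) for two spins $1/2$, with single-site matrices $\left(\begin{smallmatrix}1&b_x\\-b_x&1\end{smallmatrix}\right)$ and complex $b_x$. Up to a factor $q^{-1/2}$, in the basis $\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow$, it is
\[
V(b_1,b_2)=\begin{pmatrix}1&qb_2&b_1&qb_1b_2\\-b_2&q&-b_1b_2&qb_1\\-qb_1&-b_1b_2&q&b_2\\qb_1b_2&-b_1&-qb_2&1\end{pmatrix}.
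\]
It satisfies
\begin{equation}
\check R(\lambda)V(b_1,b_2)=V(b_2,b_1)\check R(\lambda)\qquad\text{for }b_1=q^\lambda b_2 .\label{rvv}
\end{equation}
This is evident for the corners and the central block. The other eight entries reduce to $q[\lambda+1]-[\lambda]=q^{\lambda+1}$ and $[\lambda+1]-q[\lambda]=q^{-\lambda}$. The relation holds for any two adjacent sites of a longer chain, because the rest of the kernel depends on these sites only through their total magnetization.

The matrix $V(q^{-1/2}b,q^{1/2}b)$ preserves the symmetric subspace, and in the basis (\ref{basis}) it acts there as $v$. So the spin-$1$ operator $W$ is, up to normalization, the restriction of the spin-$1/2$ one, with each $u_x$ replaced by the pair $u_x\mp i\gamma/2$. The normalization is symmetric in the $u_x$. Applying (\ref{rvv}) to the four factors in (\ref{fusion}) gives
\[
\check{\mathcal R}_{x,x+1}(\lambda)\,W(\ldots,u+i\gamma\lambda,u,\ldots)=W(\ldots,u,u+i\gamma\lambda,\ldots)\,\check{\mathcal R}_{x,x+1}(\lambda).
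\]
The first order in $\lambda$ is (ii), with $\kappa=[2]\sin\gamma=\sin2\gamma$.

(iii) Since $|\delta|\le2$, we only need the case $k=1$, $\delta=-2$ and its adjoint. Here $v_{-1}^\dagger q^{2s}v_1=b^2(q-|r|^2+q^{-1})=0$.

(iv) We have $(b\partial_b-s)v_{-1}=v_{-1}$, which is orthogonal to $v_0$ and $v_1$. Also $(b\partial_b-s)v_0=(0,-2b^2,-2rb)^T$, whose scalar product with $v_1$ is $2b^3(\bar r-q^{-1}r)=0$. The derivative of the prefactor in (\ref{w}) affects only the diagonal of $w^\dagger w'$. This proves (iv) for $\delta>0$. The case $\delta<0$ follows because $w^\dagger w'$ is anti-Hermitian and $w^\dagger sw$ is Hermitian.

\section{Upper bound on the susceptibility}\label{a:chi}

We use Gaussian domination \cite{dls} in the following form. On a ring of even length $N$, let the Hamiltonian consist of identical real symmetric on-site terms and of the bond term $-\alpha\,s\otimes s-\sum_ic_i\,B_i\otimes B_i$. Suppose that $\alpha>0$, that $c_i\ge0$, and that each $B_i$ is real and either symmetric or antisymmetric. Write $-\alpha s_xs_{x+1}$ as $\frac\alpha2(s_x-s_{x+1})^2$ plus on-site terms. Then replacing these squares by $\frac\alpha2(s_x-s_{x+1}-\varphi_x)^2$, with real $\varphi_x$, does not increase the partition function.

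Apply the rotation $|m\rangle\mapsto(-1)^m|-m\rangle$ on the odd sites. Up to on-site terms, (\ref{h}) becomes
\[
-\alpha\,(s\otimes s+s^2\otimes s^2)-\Big[(\Delta+\tfrac12)A_+\otimes A_++(\Delta-\tfrac12)A_-\otimes A_-+A_3\otimes A_3+{\rm h.c.}\Big],
\]
where $A_\pm=A_1\pm A_2$. For real $A$,
\[
A\otimes A+{\rm h.c.}=\tfrac12(A+A^T)\otimes(A+A^T)+\tfrac12(A-A^T)\otimes(A-A^T).
\]
So the hypotheses hold when $\Delta>1/2$, which also ensures $\alpha>0$. We choose $\varphi_x=(-1)^x\eta/2\alpha$ and undo the rotation, obtaining
\[
\tr e^{-\beta(H-\eta S)}\le e^{\beta N\eta^2/8\alpha}\,\tr e^{-\beta H}.
\]
The free energy per site $F(\eta)$ of the infinite chain does not depend on the boundary conditions. It is even in $\eta$, and (\ref{cluster}) gives $\chi=-F''(0)$. We have shown that $F(\eta)\ge F(0)-\eta^2/8\alpha$. Hence $\chi\le1/4\alpha$, which is (\ref{chibound}).

\end{document}
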